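\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Linear Programming Queries on Several Polytopes\\ in Optimal Time Using Separator Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_k$ be convex polytopes with at most $n$ facets each, preprocessed independently of one another. We want to decide whether they have a common point, and to optimize a linear function over their intersection. Two polytopes can be tested for intersection in $O(\log n)$ time, but already for three polytopes in $\R^3$ the best bound known was Eppstein's $O(\log^3 n)$ from 1991. We answer such queries in $O(k\log n)$ time, which is optimal. In $\R^3$ we use $O(n)$ space per polytope and the query time is expected. In any fixed dimension $d$ we obtain the same time deterministically, with $O(n^{\lfloor d/2\rfloor+\eta})$ space per polytope for any fixed $\eta>0$.
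\end{abstract}

\section{Introduction}

Let $P_1,\dots,P_k$ be convex polytopes in $\R^d$ with at most $n$ facets each. Finding a common point, or the common point that is extreme in a given direction, is a linear program and takes $O(kn)$ time for fixed $d$~\cite{Meg84}. Often, however, the polytopes are known long before we learn which of them to intersect and where they are placed. They may be rigid objects in a collision test, or canonical subsets of a range tree or of a dynamic data structure. We then want to preprocess each polytope on its own, so that we can answer a \emph{linear programming query} on any selection of them quickly.

Testing two polytopes for intersection is well understood. Chazelle and Dobkin~\cite{CD87} introduced this problem, and Dobkin and Kirkpatrick~\cite{DK90} solved it in $\R^3$ with linear space and $O(\log^2 n)$ query time. Barba and Langerman~\cite{BL15} reached the optimal $O(\log n)$, with linear space in $\R^3$ and polynomial space in higher dimensions.

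\subparagraph{Queries on more than two polytopes.}
Pairwise tests do not tell us whether three polytopes have a common point. For $k$ polytopes in $\R^3$, Eppstein~\cite{Epp92} answers a linear programming query in $O(k^3\log^3 n)$ time, or in $O(k\log k\log n+\sqrt{k}\log k\log^3 n)$ expected time. Chan~\cite{Cha98} gave further deterministic algorithms, with time $O(k\log n\min\{\log k,\log\log n\})$ for $k$ polygons and $o(\log^3 n)$ per operation for online linear programming in $\R^3$. Polylogarithmic bounds are also known for a single polytope in higher dimensions~\cite{Mat93,Ram00}. To our knowledge, $O(\log^3 n)$ has remained the best bound for three polytopes in $\R^3$, and it was open whether the third polytope must cost additional logarithmic factors.

Recently, Buchin, Krallmann, and Staals~\cite{BKS26} avoided Eppstein's algorithm for the smallest enclosing disk of $k$ planar point sets. They never represent the union of the sets. Instead, each set walks down the centroid decomposition of its own farthest-point Voronoi diagram and contributes the few points that may define the disk. Provided that the convex hulls of the sets interleave simply, this takes $O(k^2\log^2 n)$ time, or $O(k\log k\log n+\sqrt{k}\log k\log^2 n)$ expected time. The second logarithm arises because each step of a walk is decided by an exact test, which searches all other diagrams.

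\subparagraph{Our Results.}
We answer linear programming queries in $O(k\log n)$ time. This matches a lower bound for algebraic computation trees (Fact~\ref{fact:lower}). The query times we obtain are as follows.
\begin{itemize}
\item In $\R^d$, with $O(n^{\lfloor d/2\rfloor+\eta})$ space: $O(k\log n)$, deterministically (Theorem~\ref{thm:general}).
\item In $\R^3$, with $O(n)$ space: $O(k\log n)$ in expectation, or $O(k\log n\,(\log\log n)^2)$ deterministically (Theorem~\ref{thm:linear}).
\end{itemize}
As a consequence, we find the smallest enclosing disk of any $k$ preprocessed planar sets in $O(k\log n)$ expected time. The constant factors are large, and we do not obtain linear space and deterministic $O(k\log n)$ time together.

As in~\cite{BKS26}, every set searches a private decomposition for its share of the optimum. In $\R^3$ we use planar separators, where they use centroids. Our searches need no exact test. In each round we solve the small linear program formed by the constraints that the searches currently hold, and all searches move towards its solution. This costs constant time per polytope. The move is guaranteed to be right for only one of the polytopes, and we do not learn which. In Section~\ref{sec:query} we show that this suffices, and in Section~\ref{sec:linear} we reduce the space to linear.

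The analysis rests on Clarkson's iterative reweighting~\cite{Cla95}. Reweighting has been used across several parties~\cite{DPSV12,AKZ19}, and Braverman et al.~\cite{BKMS21} round halfspaces to a few ``containers'' in a two-party protocol. These works bound communication, and let each party scan its input in every round. Chan~\cite{Cha96} and Ramos~\cite{Ram00} combine Clarkson's algorithms with precomputed samples for queries on one polytope. We also use the centerpoint construction of weak nets~\cite{ABFK92}, Clarkson's sampling hierarchy~\cite{Cla88}, and separators in the facet graph of a polytope, which were used for searching in, e.g.,~\cite{CC08}.

\section{Preliminaries}

We work on the real RAM, and $d\ge2$ is a constant. Hidden constants may depend on $d$ and on the fixed parameters $\eps,\delta,\eta$. Logarithms are binary, and are at least $1$ inside $O(\cdot)$.

\subsection{Linear programming queries}

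A polytope $P$ is bounded and full-dimensional. It is given by the set $H$ of its $n$ facet-defining closed halfspaces, which we call \emph{constraints}. A point $x$ \emph{violates} $h\in H$ if $x\notin h$. During preprocessing we fix an interior point $o$ of $P$ and a simplex $\Omega\supseteq P$.

A query consists of $k$ preprocessed polytopes, each placed by an invertible affine map, $O(k)$ further explicit halfspaces, and a linear objective. We break ties lexicographically. The objective then defines a total order $\prec$ on $\R^d$ in which every set $\{x : x\prec x'\}$ is convex. The answer is the $\prec$-smallest point of the intersection, or the report that the intersection is empty. We prove the following two standard facts in Appendix~\ref{app}.

\begin{fact}\label{fact:basis}
Let $G$ be a finite set of halfspaces whose intersection is empty or has a $\prec$-smallest point $x^*$. There is a \emph{basis} $B\subseteq G$ with $|B|\le d+1$ such that, in the first case, every point violates a member of $B$, and in the second case, every point $x\prec x^*$ does.
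\end{fact}

\begin{fact}\label{fact:lower}
Regardless of preprocessing, an algebraic computation tree that answers such queries has depth $\Omega(k\log n)$.
\end{fact}

\subsection{Nets, corners, and centerpoints}\label{sec:nets}

A \emph{$\delta$-net} of a weighted set of constraints is a subset $N$ such that every point satisfying $N$ violates at most a $\delta$-fraction of the weight. A \emph{$\delta$-approximation} of a multiset $X$ of points is a sub-multiset $Z$ such that, for every open halfspace, the fractions of $X$ and of $Z$ inside it differ by at most $\delta$. For $m$ elements, nets of size $O(\frac1\delta\log\frac1\delta)$ and approximations of size $\delta^{-O(1)}$ can be computed deterministically in time $m\delta^{-O(1)}$~\cite{CM96}.

For $R\subseteq H$ let $Q(R)=\Omega\cap\bigcap_{h\in R}h$. We triangulate the boundary of $Q(R)$ without new vertices and join each boundary simplex to $o$. This divides $Q(R)$ into \emph{cells}. The \emph{corners} of a point $y\in Q(R)$ are the $d$ vertices other than $o$ of a cell containing $y$. Since $o$ satisfies all of $H$, convexity gives the following.

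\begin{observation}\label{obs:corner}
Every constraint of $H$ that is violated by $y\in Q(R)$ is violated by a corner of $y$.
\end{observation}

After $|R|^{O(1)}$ preprocessing, we can test $y\in Q(R)$ and find the corners of $y$ in $O(\log|R|)$ time, by point location among the hyperplanes that bound the cells~\cite{Cha93}. For $d=3$, space $O(|R|)$ and preprocessing time $O(|R|\log|R|)$ suffice: we find the boundary triangle hit by the ray from $o$ through $y$ using planar point location~\cite{Kir83}. If $y\in\Omega\setminus Q(R)$, this triangle gives us a violated constraint of $R$.

The next lemma turns points that satisfy constraints most of the time into points that satisfy them exactly.

\begin{lemma}\label{lem:center}
Fix $\delta>0$. Given a multiset $X$ of $T$ points in $\Omega$, we can compute in $O(T)$ time a set $Y\subseteq\Omega$ of $O(1)$ points with the following property. Let $R$ be any set of constraints, each violated by at most $\lambda$ points of $X$. If $h$ is violated by more than $(d+1)\lambda+(d+2)\delta T$ points of $X$, then some $y\in Y$ violates $h$ and satisfies $R$.
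\end{lemma}
\begin{proof}
Let $Z$ be a $\delta$-approximation of $X$ of constant size. Let $Y$ contain a centerpoint of every non-empty sub-multiset $Z'$ of $Z$. This is a point of the convex hull of $Z'$ such that every halfspace containing it contains at least $|Z'|/(d+1)$ points of $Z'$.

Let $Z'$ consist of the points of $Z$ that violate $h$, so $|Z'|/|Z|>(d+1)(\lambda/T+\delta)$. Its centerpoint $y$ violates $h$ by convexity. If $y$ violated some $g\in R$, then more than a $(\lambda/T+\delta)$-fraction of $Z$ would violate $g$. Hence more than $\lambda$ points of $X$ would violate $g$, a contradiction.
\end{proof}

\subsection{Separator decompositions}\label{sec:sep}

Let $d=3$. The \emph{facet graph} of $P$ has vertex set $H$ and joins two facets that share an edge. It is planar.

\begin{observation}\label{obs:connected}
The constraints violated by a point $y$ induce a connected subgraph of the facet graph.
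\end{observation}
\begin{proof}
Take $o$ as the origin and write the constraints as $\langle a,x\rangle\le1$. The facet graph is the graph of the polar polytope, whose vertices are the vectors $a$. The violated ones are those with $\langle a,y\rangle>1$. From each of them, a path along which $\langle a,y\rangle$ increases leads to the face that maximizes this function. The graph of that face is connected.
\end{proof}

We add edges to triangulate the facet graph, which preserves the observation. We then use the recursive form of Frederickson's $r$-divisions~\cite{Fre87}.

\begin{fact}[Klein, Mozes, and Sommer~\cite{KMS13}]\label{fact:division}
There is a constant $c_0\ge2$ with the following property. Given a triangulated planar graph on $n$ vertices and numbers $n=r_0,r_1,\dots,r_J\ge c_0$ with $r_{j+1}\le r_j/2$, we can compute in $O(n\log n)$ time a tree of edge-induced subgraphs, called \emph{pieces}, with all leaves at depth $J$. The root is the whole graph, and the children of a piece are subgraphs that cover its edges. At depth $j$ there are $O(n/r_j)$ pieces. Each has $O(r_j)$ vertices, of which $O(\sqrt{r_j})$ are \emph{boundary} vertices, i.e., also lie in another piece of depth $j$.
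\end{fact}

For a piece $v$ let $H_v$ be its vertex set, $\partial v$ its boundary, and $I_v=H_v\setminus\partial v$ its \emph{interior}. All neighbors of a vertex in $I_v$ lie in $H_v$. Thus Observation~\ref{obs:connected} implies the following.

\begin{observation}\label{obs:inside}
If $y$ satisfies $\partial v$ and violates a constraint of $I_v$, then all constraints violated by $y$ lie in $I_v$.
\end{observation}

\section{Answering a linear programming query}\label{sec:query}

In Section~\ref{sec:guards} we state what the search inside one polytope has to achieve, and call such a search a guard. In Section~\ref{sec:poly} we build a guard that takes constant time per round but needs polynomial space. In Section~\ref{sec:hier} we show how to guard a large set of constraints using guards for small subsets. This leads to our first theorem in Section~\ref{sec:together}.

\subsection{Determining the optimum from guards}\label{sec:guards}

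\begin{definition}
A \emph{guard} for $R\subseteq H$ works in rounds. In each round it announces an \emph{offer} $N\subseteq R$ and then receives a point of $\Omega$ that satisfies $N$. The points may depend on the offers made so far. The guard has \emph{error} $\eps$, \emph{warm-up} $W$, and \emph{width} $s$ if, in every run of $T$ rounds,
\begin{itemize}
\item each $h\in R$ is violated by at most $\eps\max\{T,W\}$ of the points, and
\item the offers have size $O(s)$ and the total time is $O(s\max\{T,W\})$.
\end{itemize}
For a \emph{randomized} guard, the first bound holds for each $h$ in expectation.
\end{definition}

It suffices to describe a guard for exactly $W$ rounds, with at most $\eps W/2$ violations per constraint. We then restart it every $W$ rounds, and use $\lceil T/W\rceil\,\eps W/2\le\eps\max\{T,W\}$.

\begin{lemma}\label{lem:lp}
If each of the $k$ polytopes has a guard with error $\eps=1/(2d+2)$, warm-up at most $W$, and width at most $s$, then we can answer a query in $O(ksW)$ time. For randomized guards this holds in expectation, provided that membership in each polytope can be tested in $O(sW)$ time.
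\end{lemma}
\begin{proof}
We run all guards for $W$ rounds. In round $t$ we solve the linear program consisting of the $k$ offers, the facets of the $k$ simplices $\Omega$, and the explicit halfspaces. This takes $O(ks)$ time~\cite{Meg84}. If it is infeasible, we report that the intersection is empty. Otherwise we pass its optimum $x_t$ to every guard, undoing the respective affine map. At the end we return the $\prec$-largest point $x_t$.

Every program that we solve is a relaxation of the query. So a report of emptiness is correct, and $x_t\preceq x^*$ whenever the optimum $x^*$ of the query exists. Let $B$ be a basis of the query. Every point $x_t$ other than $x^*$ violates a member of $B$, and this is not one of the explicit halfspaces. The guards allow at most $(d+1)\eps W=W/2$ such rounds. Hence some round is infeasible or yields $x^*$. In the latter case $x^*$ is the point we return.

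With randomized guards the expected number of such rounds is at most $W/2$, so we succeed with probability at least $1/2$. The returned point is optimal if and only if it lies in all polytopes. We test this and repeat on failure.
\end{proof}

\subsection{A guard of polynomial size}\label{sec:poly}

Clarkson's algorithm doubles the weights of the violated constraints. We double a slightly larger set, chosen from a constant number of options. This lets us precompute all possible runs.

\begin{lemma}\label{lem:poly}
Fix $\eps>0$. Any set $R$ of $m$ constraints has a guard with error $\eps$, warm-up $O(\log m)$, and width $1$, which uses $m^{O(1)}$ space and preprocessing time.
\end{lemma}
\begin{proof}
Let $\delta=\eps/(8d)$ and $W=\lceil(4/\eps)\log(2m)\rceil$. We build a tree of depth $W$ whose nodes correspond to weightings of $R$. At the root all weights are $1$. A node stores a $\delta$-net $N$ for its weighting and the $O(1)$ cells of $Q(N)$. It has one child for each cell. In that child we double the weight of every constraint that is violated by a vertex of the cell. The tree has $2^{O(W)}=m^{O(1)}$ nodes, and we build it in polynomial time.

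The guard starts at the root. It offers the net of its current node, finds a cell containing the received point, and moves to the child of that cell. This takes $O(1)$ time.

The vertices of a cell satisfy $N$, and $o$ violates nothing. So each move increases the total weight by a factor of at most $1+d\delta$. By Observation~\ref{obs:corner}, every violated constraint has its weight doubled. If $h$ is violated $a$ times in $W$ rounds, then $2^a\le m(1+d\delta)^W$. Therefore $a\le\log m+2d\delta W\le\eps W/2$.
\end{proof}

\subsection{Guarding a hierarchy}\label{sec:hier}

A \emph{hierarchy} for a set $R$ of constraints is a rooted tree in which every node $v$ has a set $H_v\subseteq R$ and a \emph{skeleton} $R_v\subseteq H_v$. At the root $H_v=R$, and at the leaves $R_v=H_v$. A hierarchy supports \emph{routing}: given $v$ and $y\in\Omega$, we decide whether $y$ satisfies $R_v$. If it does, we obtain at most $d$ children of $v$ whose sets together contain every constraint of $H_v$ violated by $y$.

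Suppose that every skeleton has a guard with error $\delta$, warm-up at most $\tau$, and width $1$. We guard $R$ in $K$ \emph{phases} of $\tau$ rounds. We maintain a growing set of \emph{active} nodes, initially just the root. In each phase we do the following.
\begin{enumerate}
\item We start a fresh guard for the skeleton of every active node. In each round we offer the union of their offers, and pass the received point to all of them.
\item After the last round we apply Lemma~\ref{lem:center} to the $\tau$ received points. We route every $y\in Y$ at every node that was active in this phase, and activate the children that we obtain.
\end{enumerate}

\begin{lemma}\label{lem:hier}
Suppose that the hierarchy has depth $q$, and let $\delta=\eps/(8d+12)$ and $K\ge4q/\eps$. Then each $h\in R$ is violated in at most $\eps K\tau/2$ rounds.
\end{lemma}
\begin{proof}
Call a phase \emph{heavy} if more than $(2d+3)\delta\tau$ of its points violate $h$. At the start of a heavy phase, let $v$ be a deepest active node with $h\in H_v$. Each constraint of $R_v$ is violated at most $\delta\tau$ times in the phase. By Lemma~\ref{lem:center}, some $y\in Y$ violates $h$ and satisfies $R_v$. So $v$ is not a leaf, and routing $y$ activates a child of $v$ that contains $h$. This can happen at most $q$ times. Thus $h$ is violated at most $q\tau+(2d+3)\delta K\tau\le\eps K\tau/2$ times.
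\end{proof}

\subsection{Putting things together}\label{sec:together}

\begin{lemma}\label{lem:sample}
Fix $\eps,\eta>0$. Any set $R$ of $m$ constraints has a guard with error $\eps$, warm-up $O(\log m)$, and width $1$, which uses $O(m^{\lfloor d/2\rfloor+\eta})$ space and preprocessing time.
\end{lemma}
\begin{proof}
Let $r=\max\{2,m^\beta\}$ for a constant $\beta>0$ chosen below. We build a hierarchy from the top. A node with $|H_v|\le r$ is a leaf. Otherwise $R_v$ is a $(1/r)$-net of $H_v$, and $v$ has one child for every vertex $u$ of $Q(R_v)$. This child receives the at most $|H_v|/r$ constraints of $H_v$ that $u$ violates. Every node thus has a depth $i$ with $r^i\le m$, so the depth $q$ is at most $1/\beta$. We route $y$ to the children of its corners, which is correct by Observation~\ref{obs:corner} and takes $O(\log m)$ time.

Every skeleton gets the guard of Lemma~\ref{lem:poly} with error $\delta=\eps/(8d+12)$. We apply Lemma~\ref{lem:hier} with $\tau=O(\log m)$ and $K=\lceil4/(\beta\eps)\rceil$. There are at most $(1+d|Y|)^K=O(1)$ active nodes. Hence we obtain warm-up $K\tau=O(\log m)$ and width $1$.

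By the upper bound theorem, a node has $O((r\log r)^{\lfloor d/2\rfloor})$ children. A node at depth $i$ has at most $m/r^i$ constraints. So the sum of $|H_v|+1$ over all nodes is $m^{\lfloor d/2\rfloor}\log^{O(1)}m$. Node $v$ needs space and time $O((|H_v|+1)r^c)$, where $c$ depends on $d$ and $\eps$ but not on $\beta$. We choose $\beta=\eta/(2c)$.
\end{proof}

Together with Lemma~\ref{lem:lp} this gives the following theorem.

\begin{theorem}\label{thm:general}
Fix $d\ge2$ and $\eta>0$. With $O(n^{\lfloor d/2\rfloor+\eta})$ preprocessing time and space per polytope, we can answer a linear programming query on any $k$ polytopes in $\R^d$ with at most $n$ facets each in $O(k\log n)$ worst-case time.
\end{theorem}

\section{Linear space in three dimensions}\label{sec:linear}

A farthest-point Voronoi diagram is a tree, so constantly many sites separate it, and a search can hold all of them at once~\cite{BKS26}. The separators of a general polytope are too large for this. They are, however, small enough that we can afford the guards of Lemma~\ref{lem:sample} for them. In Section~\ref{sec:det} we use this to obtain a linear-size hierarchy of depth $O(\log\log n)$. In Section~\ref{sec:rand} we remove the dependence on the depth, and in Section~\ref{sec:results} we collect the results.

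\subsection{A hierarchy of separators}\label{sec:det}

We may assume $n\ge c_0$. We apply Fact~\ref{fact:division} with $r_j=n^{1/16^j}$, where $J$ is the largest index with $r_J\ge c_0$. Then $r_J=O(1)$ and $16^J\le\log n$.

The skeleton $R_v$ of an inner piece $v$ is the union of the boundaries of its children. At a leaf we set $R_v=H_v$. Every constraint of $H_v\setminus R_v$ lies in the interior of exactly one child. We say that $y\in\Omega$ \emph{points to} a child $w$ of $v$ if $y$ satisfies $R_v$ and violates a constraint of $I_w$.

\begin{observation}\label{obs:path}
If $y$ points to $w$, then $I_w$ contains all constraints violated by $y$. The pieces to which $y$ points lie on one root-to-leaf path.
\end{observation}
\begin{proof}
The first claim is Observation~\ref{obs:inside}. If $y$ also points to a piece $w'$ that is at least as deep as $w$, then some constraint lies in $I_w\cap I_{w'}$. The ancestor of $w'$ at the depth of $w$ contains this constraint, so it is $w$.
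\end{proof}

Hence the pieces form a hierarchy for $H$, in which routing returns the child to which $y$ points, if there is one.

\begin{lemma}\label{lem:store}
Fix $\delta>0$. With $O(n)$ space and $O(n\log n)$ preprocessing time, we can provide for every piece $v$ of depth $j$ a guard for $R_v$ with error $\delta$, warm-up $O(\log r_j)$, and width $1$, as well as routing in $O(\log r_j)$ time. We can also test whether a point of $\Omega$ lies in $P$ in $O(\log n)$ time.
\end{lemma}
\begin{proof}
We store the guard of Lemma~\ref{lem:sample} for $R_v$ with $\eta=1/64$, and $Q(R_v)$ with its point location structure. We label every vertex of $Q(R_v)$ with the child of $v$ to which it points, if any.

At depth $j<J$ the skeletons have total size $O(n/\sqrt{r_{j+1}})=O(n/r_j^{1/32})$, and each has size $O(r_j)$. So $\sum_v|R_v|^{1+1/64}=O(n/r_j^{1/64})$. These bounds sum to $O(n)$ over all depths, and the leaves need $O(n)$ space as well. To compute the labels at $v$, we temporarily build $Q(H_v)$ and find a violated constraint for each vertex of $Q(R_v)$. This takes $O(n\log r_j)$ time at depth $j$, and $O(n\log n)$ time overall.

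We can find a constraint of $H_v$ violated by $y$, or learn that there is none, as follows. If $y\notin Q(R_v)$, point location gives us one. Otherwise we recurse on the labels of the three corners of $y$. This is correct by Observations~\ref{obs:corner} and~\ref{obs:path}. It takes time $\sum_{i=0}^{J-j}3^i\cdot O(\log r_{j+i})=O(\log r_j)$. If $y$ satisfies $R_v$, then it points to the child in which the recursion succeeds. At the root this procedure tests membership in $P$.
\end{proof}

\begin{lemma}\label{lem:det}
Fix $\eps>0$. With $O(n)$ space, $H$ has a guard with error $\eps$, warm-up $O(\log n\log\log n)$, and width $O(\log\log n)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:hier} with $\tau=O(\log n)$ and $K=O(J+1)$. The ancestors of an active piece are active. So by Observation~\ref{obs:path}, each $y\in Y$ activates at most one new piece in a phase. There are thus $O(K)$ active pieces, and a phase takes $O(K\tau)$ time.
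\end{proof}

\subsection{Using randomization}\label{sec:rand}

This guard loses a factor $J$ twice. A constraint may descend only one level per phase, and every round involves all active pieces. We remove the first loss by giving deeper levels shorter phases. For the second, we update deep pieces only rarely, and offer the constraints of only a few pieces at a time. We select these pieces with the following lemma.

\begin{lemma}\label{lem:thin}
Fix $\delta>0$. Suppose that each of $N$ players holds $O(1)$ constraints, which may change between rounds. Let $M$ be the smallest power of two with $M\ge(2/\delta)\log(2N)$, and let $\tau\ge MN$ be a power of two. In $O(\tau)$ total time, we can randomly select $O(1)$ players in each of $\tau$ rounds such that the following holds. If the point of each round satisfies the constraints of the selected players, then each player \emph{fails}, i.e., holds a violated constraint, in at most $\delta\tau$ rounds in expectation.
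\end{lemma}
\begin{proof}
Let $\gamma=\delta/8$. We split the rounds into $M$ groups of $b=\tau/M\ge N$ rounds. The players have weights, initially $1$, which change only between groups. In every round we select a constant number of players independently, with probabilities proportional to their weights. This takes $O(1)$ time after building an alias table~\cite{Vos91} in $O(N)$ time per group. In each group we also draw one round uniformly at random and keep it private. We record in $O(N)$ time which players fail in that round, and double their weights when the group ends.

Consider one round. The constraints of any $m$ players form an arrangement of $O(m^3)$ faces. So the sets of players that fail for a common point form a range space of constant VC-dimension. By the $\eps$-net theorem~\cite{HW87}, with probability at least $1-\gamma$ a constant-size sample hits every such set that has more than a $\gamma$-fraction of the weight. No selected player fails. Hence the failing fraction $\varphi$ of the weight satisfies $\E[\varphi]\le2\gamma$.

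The rounds of a group are independent of its private choice. So a group increases the logarithm of the total weight by at most $\E[\log(1+\varphi)]\le4\gamma$ in expectation. If a player fails $F$ times and has its weight doubled $D$ times, then $\E[F]=b\,\E[D]$ and $\E[D]\le\log N+4\gamma M$. Thus $\E[F]\le(\tau/M)\log N+4\gamma\tau\le\delta\tau$.
\end{proof}

We now describe the guard. Given $\eps$, let $\delta=\eps/52$ and $K=\lceil8/\eps\rceil$. Let $\Lambda$ be the smallest power of two with $\Lambda\ge C\log n$, for a sufficiently large constant $C$. We run for $W=K\Lambda$ rounds. For each $j=0,\dots,J$ we split these rounds into \emph{$j$-phases} of $\tau_j$ rounds, and each $j$-phase into $T_j$ \emph{$j$-blocks} of $b_j$ rounds, where
\[
\tau_j=\Lambda/2^j,\qquad T_j=\Lambda/16^j,\qquad b_j=8^j .
\]
These are integers because $16^J\le\Lambda$. Since $T_j\ge C\log r_j$, the guards of Lemma~\ref{lem:store} at depth $j$ have warm-up at most $T_j$. Initially only the root is active, and active pieces stay active.
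\begin{enumerate}
\item At the start of a $j$-phase, every active piece of depth $j$ starts a fresh guard for its skeleton. It \emph{holds} the current offer of this guard.
\item At the end of a $j$-block we choose one of its points uniformly at random, the \emph{sample} of the block. Every active piece of depth $j$ passes the sample to its guard if the sample satisfies the held offer, and does nothing otherwise.
\item At the end of a $j$-phase with $j<J$, we apply Lemma~\ref{lem:center} to its $T_j$ samples. We route every $y\in Y$ at every piece of depth $j$ that was active in this phase, and activate the children that we obtain.
\item In every $J$-phase we apply Lemma~\ref{lem:thin} with the active pieces as players. Our offer in a round is the union of the offers held by the selected pieces.
\end{enumerate}

\begin{lemma}\label{lem:rand}
This procedure is a randomized guard for $H$ with error $\eps$, warm-up $O(\log n)$, and width $1$.
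\end{lemma}
\begin{proof}
\emph{Number of active pieces.} There are $K2^j$ many $j$-phases. By Observation~\ref{obs:path}, each activates at most $|Y|=O(1)$ pieces. So $O(2^j)$ pieces of depth $j$ ever become active, and $N=O(2^J)=O(\Lambda^{1/4})$ pieces in total. The constants here do not depend on $C$. Since $\tau_J\ge\Lambda^{3/4}$, the condition $\tau_J\ge MN$ of Lemma~\ref{lem:thin} holds when $C$ is large. Pieces are activated only between $J$-phases, so step~4 is well defined.

\emph{Time.} Steps 1--3 spend $O(T_j)$ time per $j$-phase and active piece of depth $j$, and $O(T_j)$ time to compute $Y$. The total is $\sum_j K2^j\cdot O(2^j)\cdot\Lambda/16^j=O(\Lambda)$. Step~4 takes $O(W)$ time and makes offers of constant size.

\emph{Violations.} Fix $h\in H$. Let $v_0,\dots,v_\ell$ be the path from the root such that $h\in I_{v_j}$ for all $j$ and $h\in R_{v_\ell}$. The active pieces on this path form a prefix. Call a $j$-phase \emph{relevant} if $v_j$ is the last piece of this prefix when the phase starts. The piece $v_{j+1}$ can become active only at the end of a $j$-phase, and this is also the end of a $(j+1)$-phase. Hence the relevant phases partition the $W$ rounds.

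Consider a relevant $j$-phase. Let $a$ be the number of its samples that violate $h$, and let $f$ be the number of its samples that violate the offer held by $v_j$ in their block. The guard of $v_j$ receives all samples except these $f$. So every constraint of $R_{v_j}$ is violated by at most $\lambda=\delta T_j+f$ samples. If $j=\ell$, then $a\le\lambda$. If $j<\ell$ and $a>4\lambda+5\delta T_j$, then by Lemma~\ref{lem:center} some $y\in Y$ violates $h$ and satisfies $R_{v_j}$. This point activates $v_{j+1}$. Let $\chi=1$ if $v_{j+1}$ is activated at the end of the phase, and $\chi=0$ otherwise. In all cases $a\le9\delta T_j+4f+\chi T_j$, that is,
\[
b_j a\ \le\ 9\delta\tau_j+4b_jf+\chi\tau_j .
\]

We take expectations conditioned on the history before the phase, which determines whether the phase is relevant. Each sample is uniform in its block, and the offer held by $v_j$ does not change within a block. So $\E[b_ja]$ is the expected number of rounds of the phase in which $h$ is violated, and $\E[b_jf]$ is the expected number in which $v_j$ fails. The latter is at most $\delta\tau_j$, by Lemma~\ref{lem:thin} applied to each $J$-phase inside the phase. For each $j$, at most one relevant $j$-phase has $\chi=1$. Summing over the relevant phases, the expected number of violations of $h$ is at most
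\[
13\delta W+\sum_j\tau_j\ \le\ (13\delta+2/K)\,W\ \le\ \eps W/2 . \qedhere
\]
\end{proof}

\subsection{Results and applications}\label{sec:results}

We combine Lemma~\ref{lem:lp} with Lemmas~\ref{lem:store}, \ref{lem:det}, and~\ref{lem:rand}.

\begin{theorem}\label{thm:linear}
With $O(n\log n)$ preprocessing time and $O(n)$ space per polytope, we can answer a linear programming query on any $k$ polytopes in $\R^3$ with at most $n$ facets each in $O(k\log n)$ expected time, or in $O(k\log n\,(\log\log n)^2)$ worst-case time. The answer is always correct.
\end{theorem}

In particular, three polytopes can be tested for a common point in $O(\log n)$ expected time. The guards never use the objective, so they also apply to the problem of~\cite{BKS26}, with no assumption on how the sets interleave.

\begin{corollary}
With $O(n\log n)$ preprocessing time and $O(n)$ space per set, we can find the smallest enclosing disk of the union of any $k$ sets of at most $n$ points in the plane in $O(k\log n)$ expected time.
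\end{corollary}
\begin{proof}
Represent the disk with center $c$ and squared radius $|c|^2+z$ by $(c,z)\in\R^3$. It contains a point $p$ if and only if $z\ge|p|^2-2\langle p,c\rangle$, which is a linear constraint. We order $\R^3$ by the convex function $|c|^2+z$ with lexicographic ties, so Fact~\ref{fact:basis} applies. Each round of Lemma~\ref{lem:lp} then asks for the smallest enclosing disk of $O(k)$ points, which takes $O(k)$ time~\cite{Meg83}.

It remains to make the polyhedra bounded. A collinear set contributes its two extreme points as explicit constraints. For any other set, pick three non-collinear points and affine coordinates $\xi$ in which their constraints read $\xi_1,\xi_2,\xi_3\ge0$. The map $\pi(\xi)=\xi/(1+\xi_1+\xi_2+\xi_3)$ sends this orthant into the unit simplex $\Omega$ and turns each constraint into a linear one. We build the guard for the polytope that these constraints define in $\Omega$. In every round we include the three chosen constraints in place of the facets of $\Omega$, and pass $\pi(x_t)$ to the guard. The facet of $\Omega$ opposite the origin is never violated, so we drop it from the offers.
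\end{proof}

Finally, the logarithmic method~\cite{BS80} keeps a growing set of halfspaces as $O(\log n)$ static groups, and rebuilds each halfspace $O(\log n)$ times. Theorem~\ref{thm:linear} then yields the following bound for online linear programming, to be compared with those of~\cite{Epp92,Cha98}.

\begin{corollary}
Let halfspaces in general position in $\R^3$ be inserted one at a time. With $O(n)$ space and $O(\log^2 n)$ amortized time per insertion, we can optimize any linear function over their intersection with a fixed box in $O(\log^2 n)$ expected time.
\end{corollary}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:basis}]
If the intersection is empty, Helly's theorem gives at most $d+1$ halfspaces with empty intersection. Otherwise, the halfspaces of $G$ and the convex set $\{x:x\prec x^*\}$ have no common point. By Helly's theorem, at most $d+1$ of these sets have no common point either. Let $B$ consist of the members of $G$ among them. Then no point $x\prec x^*$ satisfies $B$.
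\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:lower}]
It suffices to treat the plane, since we can take prisms in higher dimensions. Fix a regular $n$-gon centered at the origin, and a point $p$ whose distance from the origin lies strictly between the inradius and the circumradius. For $t\in\R^k$, consider the query with $k$ copies of the polygon, where copy $i$ is rotated by $2\arctan t_i$, and with explicit halfplanes whose intersection is $\{p\}$. The rotation matrices are computed from $t$ with $O(k)$ arithmetic operations. The values $t_i$ for which copy $i$ contains $p$ form at least $n$ disjoint intervals. So the set of all $t$ with a non-empty answer has at least $n^k$ connected components. By Ben-Or's theorem~\cite{Ben83}, deciding membership in this set requires depth $\Omega(k\log n)-O(k)$.
\end{proof}

\end{document}
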